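\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\gS{\mathbb S}
\newcommand\caE{\mathcal E}
\newcommand\caF{\mathcal F}
\newcommand\caO{\mathcal O}
\newcommand\caR{\mathcal R}
\newcommand\caS{\mathcal S}
\newcommand\ee{\epsilon}
\newcommand\be{{\boldsymbol\epsilon}}
\newcommand\dd{\,\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{A Euclidean proof of the Plancherel theorem for the adapted Fourier transformation on homogeneous bounded domains}
\author{Claude}
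\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the inversion formula and of the unitarity of the adapted Fourier transformation of a normal $j$-group. The transformation is shown to be a product of partial Euclidean Fourier transforms, changes of variables and multiplications by phases.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{BGGS}, Bieliavsky, Gayral, de Goursac and Spinnler attached a scalar Fourier transformation $\caF$ to every normal $j$-group $G$. These are the split solvable groups that act simply transitively on homogeneous complex bounded domains. The kernel of $\caF$ is the modified star-exponential
\[
\tilde\caE_g(g')=\Tr\big(U(g)\,d^{1/2}\,\Omega(g')\big),
\]
where $U$ is the representation of an open co-adjoint orbit, $d$ is its formal dimension operator and $\Omega$ is the quantizer of \cite{BG}. Their main result \cite[Theorem 5.5 and Corollary 5.6]{BGGS} is an inversion formula for $\caF$, together with its unitarity from $L^2(G)$ onto the $L^2$-space of the open orbits; see also \cite{Sp}. The kernel was introduced in \cite{GGV}, where the $ax+b$ group is treated. Star-exponentials and adapted Fourier transformations go back to \cite{Fr,AC}.

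The proof in \cite{BGGS} evaluates the trace through a resolution of the identity, and then obtains three orthogonality relations by formal integration of oscillating kernels. One can also reach the $L^2$ statement by composing the Plancherel transform of Duflo and Moore \cite{DM} with the symbol map, whose unitarity is proved in \cite{BG}; compare \cite{GGV,AFK,BH}. That route rests on two substantial theorems and does not by itself give pointwise inversion.

\medskip

In this note we derive the whole result (Theorem \ref{main}) from Euclidean Fourier analysis. Split the coordinates of an elementary factor of $G$ into positions $q$ and momenta $p$. One substitution in the trace shows that this factor contributes to $\tilde\caE$ a kernel of the form
\[
\text{const}\cdot\big|\det\partial_{q'}\xi\big|^{1/2}\,\big|\det\partial_q\eta\big|^{1/2}\,
e^{\frac i\theta(p\cdot\xi+p'\cdot\eta+\psi)},
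\]
where $\xi,\eta,\psi$ do not depend on $p,p'$. Such a kernel is a Fourier transform in $p$, followed by a unitary change of variables, a phase, and a Fourier transform to $p'$. Isometry, surjectivity and pointwise inversion all follow at once. We need no orthogonality relation, no resolution of the identity and no Plancherel theory for $G$. Besides the definitions, the only input on $G$ is the structure theorem of Pyatetskii-Shapiro. As a by-product we recover the multiplier and convolution properties of the star-exponential.

Proving unitarity by a partial Fourier transform and a change of variables is the classical method for the Weyl calculus \cite[Chapters 1--2]{Fo}. On the present groups it was applied to a different operator, the dual cocycle, in \cite[Appendix A]{BGNT}. Our trace computation is an elementary instance of the fixed point formula of \cite{AB}. The contribution here is the observation that $\caF$ itself factorizes in this way, in every rank.

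\section{Normal $j$-groups}

\subsection{Structure}

A \textbf{normal $j$-algebra} is a real solvable Lie algebra in which every $\ad_X$ has real spectrum, equipped with an integrable complex structure $j$ and a linear form $\alpha$ such that $\alpha([jX,Y])$ is a $j$-invariant scalar product. Its simply connected Lie group is a \textbf{normal $j$-group}. The \textbf{elementary} ones are the groups $\gS=\R\times V\times\R$, where $(V,\omega_0)$ is symplectic of dimension $2n\geq0$, with the law
\[
(a,x,\ell)(a',x',\ell')=\big(a+a',\ e^{-a'}x+x',\ e^{-2a'}\ell+\ell'+\tfrac12e^{-a'}\omega_0(x,x')\big).
\]

\begin{proposition}[Pyatetskii-Shapiro \cite{PS}]
A nontrivial normal $j$-group is a semidirect product $G=G_1\ltimes\gS$, where $\gS$ is elementary and $G_1$ is a possibly trivial normal $j$-group. The action is $(a,x,\ell)\mapsto(a,\rho(g_1)x,\ell)$ for a homomorphism $\rho:G_1\to Sp(V,\omega_0)$.
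\end{proposition}

We write $g=(g_1,g_2)$ for $g_2g_1$, with $g_2\in\gS$. Iteration identifies $G$ with a product $\gS_1\times\dots\times\gS_N$ of elementary groups, with $\gS_N=\gS$ and coordinates $(a_k,x_k,\ell_k)$. Lebesgue measure $\mathrm dg$ is a left Haar measure, and the modular function is $\Delta(g)=\prod_ke^{-2(n_k+1)a_k}$.

The open co-adjoint orbits $\caO_\be$ are labelled by the signs $\be\in\{\pm1\}^N$. As in \cite{BGGS}, each is identified with $G$ by the orbit map and carries the measure $\mu=\mathrm dg$. For our purposes $\caO_\be$ is just a labelled copy of $G$.

\subsection{Tempered functions}

Let $W$ be the sum of $1$, of $e^{|t|}$ over the coordinates $t$ named by a letter $a$ or $b$, and of $|t|$ over all other coordinates. A smooth function is \textbf{tempered} if each of its derivatives is bounded by a power of $W$. It is \textbf{Schwartz} if each derivative is $O(W^{-m})$ for all $m$. These are the usual notions once each coordinate $t$ of the first kind is replaced by $\sinh2t$, so $\caS(G)$ is the Schwartz space of \cite[Section 4.1]{BGGS}.

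Schwartz functions are preserved by tempered multipliers and by Fourier transforms in the coordinates of the second kind. They are also preserved by \textbf{tempered changes of variables}, that is, by diffeomorphisms which, after the above replacement, have tempered components in both directions.

\begin{lemma}\label{rho}
There are coordinates $x=(v,w)\in\R^n\times\R^n$ on $V$ in which $\omega_0(x,x')=v\cdot w'-w\cdot v'$ and
\[
\rho(g_1)=\begin{pmatrix}\rho_+&0\\ \rho_-&(\rho_+^T)^{-1}\end{pmatrix}.
\]
In any such coordinates $\det\rho_+>0$ and $\det(1+\rho_+)\geq1$. The entries of $\rho$ and all real powers of these two determinants are tempered on $G_1$.
\end{lemma}

\begin{proof}
By Lie's theorem and connectedness, $\Ad(G)$ is triangular with positive diagonal in some real basis, and $\rho$ is a subrepresentation of $\Ad|_{G_1}$. If $L\subset V$ is a maximal invariant isotropic subspace, then $L^\perp/L$ contains no invariant line and so is zero. Choose symplectic coordinates with $L=\{v=0\}$. The eigenvalues of $\rho_+$ are positive, which gives both inequalities.

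The matrix $\rho(g_1)$ is a product of exponentials $e^{a_kM_k}$, with $M_k$ constant, and of exponentials of matrices linear in $(x_k,\ell_k)$. The latter matrices are nilpotent because they come from the derived algebra. So $\rho$ is tempered. The two determinants and their reciprocals are then tempered, and hence so are their real powers.
\end{proof}

We fix such coordinates in every factor. On $\gS$ we put $q=(a,v)$ and $p=(w,\ell)$, both in $\R^{n+1}$. Fixing $\theta>0$, we write
\[
\hat h(q;\xi)=\int h(q,p)\,e^{\frac i\theta p\cdot\xi}\dd p .
\]

\section{Computation of the star-exponential}

\subsection{Quantization}

We recall the definitions of \cite{BG,BGGS}. Let $Q=\R\times\R^n$, with points $z=(b,u)$, and let $\kappa=2^{-n}(\pi\theta)^{-n-1}$. For $\ee=\pm1$, $g_2=(a,v,w,\ell)\in\gS$ and $g_1\in G_1$, four operators act on functions on $Q$ by
\begin{align}
U_\ee(g_2)\varphi(b,u)&=e^{\frac{i\ee}\theta\left(t^2\ell+t(\frac t2v-u)\cdot w\right)}\,\varphi(b-a,u-tv),\label{U}\\
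\caR_\ee(g_1)\varphi(b,\rho_+u)&=(\det\rho_+)^{-1/2}\,e^{-\frac{i\ee}{2\theta}\rho_+u\cdot\rho_-u}\,\varphi(b,u),\label{R}\\
d^{1/2}\varphi(b,u)&=\kappa\,e^{-(n+1)b}\,\varphi(b,u),\label{d}\\
\Omega_\ee(g_2)\varphi(b,u)&=2^{n+1}c^n\sqrt{\cosh(2a-2b)}\;e^{\frac{2i\ee}\theta\left(\ell\sinh(2a-2b)+c(cv-u)\cdot w\right)}\,\varphi(2a-b,2cv-u),\label{Om}
\end{align}
where $t=e^{a-b}$ and $c=\cosh(a-b)$. The quantizer \eqref{Om} includes the multiplier $\mathbf m_0$ of \cite{BGGS}, as does the formula for $\tilde\caE$ in \cite[Proposition 5.1]{BGGS}.

For $G=G_1\ltimes\gS$ and $\be=(\be_1,\ee)$, one sets recursively
\begin{gather*}
U_\be(g)=U_{\be_1}(g_1)\otimes U_\ee(g_2)\caR_\ee(g_1),\qquad
\Omega_\be(g)=\Omega_{\be_1}(g_1)\otimes\Omega_\ee(g_2),\\
d_G=d_{G_1}\otimes d,\qquad \kappa_G=\kappa_{G_1}\kappa ,
\end{gather*}
all these objects being $1$ for the trivial group. Then $U_\be$ is the unitary representation attached to $\caO_\be$. The quantization of $h\in\caS(G)$ is $\Omega_\be(h)=\kappa_G\int h(g)\Omega_\be(g)\dd g$.

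\begin{lemma}\label{kernel}
For $h\in\caS(\gS)$, the operator $\Omega_\ee(h)$ has the integral kernel
\[
k_h(b,u;\tilde b,\tilde u)=\kappa\sqrt{\cosh(\tilde b-b)}\;
\hat h\Big(\frac{b+\tilde b}2,\frac{u+\tilde u}{2c}\,;\ \ee c(\tilde u-u),\,2\ee\sinh(\tilde b-b)\Big),\qquad c=\cosh\frac{\tilde b-b}2 .
\]
The map $h\mapsto k_h$ is a topological isomorphism from $\caS(\gS)$ onto $\caS(Q\times Q)$.
\end{lemma}

\begin{proof}
In the integral of \eqref{Om} against $h$, substitute $\tilde b=2a-b$ and $\tilde u=2cv-u$, so that $\mathrm da\dd v=2^{-n-1}c^{-n}\dd\tilde b\dd\tilde u$. The integral over $p$ then gives the formula. The four arguments of $\hat h$ form a tempered change of variables, and $\cosh(\tilde b-b)^{\pm1/2}$ is tempered.
\end{proof}

Applying the lemma in each factor, we see that $\Omega_\be$ identifies $\caS(G)$ with the operators whose kernel is a Schwartz function. Such an operator is of trace class, and its trace is the integral of its kernel over the diagonal. This class is stable under composition on either side with $U_\be(g)$ and $d_G^{1/2}$, since both are made of tempered multipliers and tempered changes of variables. The distributional traces of \cite{BGGS} therefore have the following meaning.

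\begin{definition}\label{def}
For $g\in G$, the \textbf{star-exponential} $\caE^\be_g$ and the \textbf{modified star-exponential} $\tilde\caE^\be_g$ are the tempered distributions on $\caO_\be$ given by
\[
\langle\caE^\be_g,h\rangle=\kappa_G^{-1}\Tr\big(U_\be(g)\,\Omega_\be(h)\big),\qquad
\langle\tilde\caE^\be_g,h\rangle=\kappa_G^{-1}\Tr\big(U_\be(g)\,d_G^{1/2}\,\Omega_\be(h)\big).
\]
\end{definition}

\subsection{The trace}

Let $g=(g_1,g_2)$ with $g_2=(q,p)=(a,v,w,\ell)$, and let $g_2'=(q',p')=(a',v',w',\ell')$. We gather the sign and the primed position into one variable $y=(\ee,q')\in Y=\{\pm1\}\times\R^{n+1}$. An integral over $Y$ includes the sum over $\ee$. Put
\begin{equation}\label{scu}
s=e^{\frac a2-a'},\qquad c=\cosh\tfrac a2,\qquad u=(1+\rho_+)^{-1}(2cv'-sv),
\end{equation}
and define three functions of $(g_1,q,y)$:
\begin{equation}\label{xieta}
\xi=\ee\big(-s(\rho_+u+\tfrac s2v),\ s^2\big),\qquad
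\eta=\ee\big(2c(cv'-u),\ 2\sinh a\big),\qquad
\psi=-\tfrac\ee2\,\rho_+u\cdot\rho_-u .
\end{equation}

\begin{proposition}\label{trace}
The modified star-exponential is a tempered function of $(g,g')$. It satisfies $\tilde\caE^\be_g(g')=\tilde\caE^{\be_1}_{g_1}(g_1')\,K(g;y,p')$, where
\begin{equation}\label{K}
K(g;y,p')=\frac{s^{n+1}c^n\sqrt{\cosh a\,\det\rho_+}}{(\pi\theta)^{n+1}\det(1+\rho_+)}\;e^{\frac i\theta(p\cdot\xi+p'\cdot\eta+\psi)} .
\end{equation}
\end{proposition}

\begin{proof}
The function $K$ is tempered by Lemma \ref{rho}. Product test functions span a dense subspace of $\caS(G)$, and on them the trace factorizes. By induction it is thus enough to show that, for $X=U_\ee(g_2)\caR_\ee(g_1)d^{1/2}$ and $h\in\caS(\gS)$,
\[
\kappa^{-1}\Tr(X\Omega_\ee(h))=\int Kh\dd g_2'.
\]
For $z=(b,u)\in Q$, put $s=e^{-b}$ and $\sigma(z)=(b+a,\rho_+u+sv)$, and let $\xi,\psi$ be given by \eqref{xieta}. Formulae \eqref{U}--\eqref{d} say that
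\[
X\varphi(\sigma(z))=\kappa\,s^{n+1}(\det\rho_+)^{-1/2}e^{\frac i\theta(p\cdot\xi+\psi)}\,\varphi(z).
\]
We parametrize the diagonal by $\sigma$, whose Jacobian is $\det\rho_+$. This gives
\[
\kappa^{-1}\Tr(X\Omega_\ee(h))=(\det\rho_+)^{1/2}\int_Q s^{n+1}e^{\frac i\theta(p\cdot\xi+\psi)}\,k_h(z;\sigma(z))\dd z .
\]
By Lemma \ref{kernel}, $k_h(z;\sigma(z))=\kappa\sqrt{\cosh a}\;\hat h(a',v';\eta)$, where
\[
a'=b+\tfrac a2,\qquad 2cv'=(1+\rho_+)u+sv .
\]
These are the relations \eqref{scu}. Take $(a',v')$ as the variable of integration, so that $\mathrm dz=(2c)^n\det(1+\rho_+)^{-1}\dd a'\dd v'$. Writing out $\hat h$ and using $2^n\kappa=(\pi\theta)^{-n-1}$, we obtain \eqref{K}.
\end{proof}

\begin{remark}
Eliminating $u$ from \eqref{K} gives the formula of \cite[Proposition 5.1]{BGGS}. Omitting $d^{1/2}$ from the proof only removes the factor $\kappa s^{n+1}$, so
\begin{equation}\label{unmod}
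\tilde\caE^\be_g(g')=\kappa_G\,\Delta(g)^{-1/4}\,\Delta(g')^{1/2}\,\caE^\be_g(g').
\end{equation}
\end{remark}

\section{Adapted Fourier transformation}

\begin{definition}
The \textbf{adapted Fourier transform} of $f\in\caS(G)$ is $\caF f=(\caF_\be f)_\be$, where
\[
\caF_\be f(g')=\int_Gf(g)\,\tilde\caE^\be_g(g')\dd g,\qquad g'\in\caO_\be .
\]
\end{definition}

The integral converges absolutely because the kernel is tempered.

\subsection{One elementary factor}

The key point is that the amplitude of $K$ is determined by its phase. Set $C=(2\pi\theta)^{-(n+1)/2}$.

\begin{lemma}\label{jac}
For fixed $(g_1,q)$, the map $y\mapsto\xi$ is a diffeomorphism from $Y$ onto $\R^n\times(\R\setminus\{0\})$. For fixed $(g_1,y)$, the map $q\mapsto\eta$ is a tempered change of variables from $\R^{n+1}$ onto $\R^{n+1}$. The absolute values $J_\xi,J_\eta$ of their Jacobians satisfy
\[
K=C^2\sqrt{J_\xi J_\eta}\;e^{\frac i\theta(p\cdot\xi+p'\cdot\eta+\psi)} .
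\]
\end{lemma}

\begin{proof}
Both maps are triangular. The last component $\ee e^{a-2a'}$ of $\xi$ takes each nonzero value once as $(\ee,a')$ varies. The other components are affine in $v'$, with linear part $-2\ee cs\,\rho_+(1+\rho_+)^{-1}$. The last component of $\eta$ is $2\ee\sinh a$. The others are affine in $v$, with linear part $2\ee cs\,(1+\rho_+)^{-1}$; these affine maps and their inverses have coefficients tempered in $a$. Hence
\[
J_\xi=2s^2\,\frac{(2cs)^n\det\rho_+}{\det(1+\rho_+)},\qquad
J_\eta=2\cosh a\,\frac{(2cs)^n}{\det(1+\rho_+)} ,
\]
and $C^2\sqrt{J_\xi J_\eta}$ is the amplitude in \eqref{K}.
\end{proof}

\begin{proposition}\label{step}
For $f\in\caS(G)$, let $Tf(g_1;y,p')=\int_\gS f(g_1,g_2)K(g_1,g_2;y,p')\dd g_2$. Then $T$ extends to a unitary operator from $L^2(G)$ onto $L^2(G_1\times Y\times\R^{n+1})$. For all $f\in\caS(G)$ and $g\in G$,
\begin{equation}\label{inv1}
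f(g)=\int_Y\Big(\int\overline{K(g;y,p')}\;Tf(g_1;y,p')\dd p'\Big)\dd y ,
\end{equation}
and each of the two integrations converges absolutely.
\end{proposition}

\begin{proof}
The variable $g_1$ is a parameter throughout, and we omit it. For functions $f(q,p)$ and $h(y,p')$, put
\[
Af(q,y)=C\sqrt{J_\xi}\;\hat f(q;\xi),\qquad Bh(q,y)=C\sqrt{J_\eta}\;\hat h(y;-\eta).
\]
Each operator is a normalized partial Fourier transform followed by a change of variables, weighted by the square root of its Jacobian. By Lemma \ref{jac}, both changes of variables are bijective up to a null set. So $A$ and $B$ are unitary onto the same space $L^2(\mathrm dg_1\dd q\dd y)$.

Let $f\in\caS(G)$ and fix $(g_1,y)$. The function $\phi=J_\eta^{-1/2}e^{i\psi/\theta}Af$ is Schwartz in $q$, because $\hat f$ is Schwartz and $\xi,\psi,J_\xi^{1/2},J_\eta^{-1/2}$ are tempered. It is therefore Schwartz in $\eta$. By Lemma \ref{jac},
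\[
Tf(y,p')=C\int e^{\frac i\theta p'\cdot\eta}\,\phi\,J_\eta\dd q=C\int e^{\frac i\theta p'\cdot\eta}\,\phi\dd\eta .
\]
Thus $Tf$ is Schwartz in $p'$, and Fourier inversion gives, at every point,
\begin{equation}\label{factor}
B\,Tf=e^{i\psi/\theta}Af .
\end{equation}
Hence $T=B^{-1}e^{i\psi/\theta}A$ is unitary. By \eqref{factor} again, the inner integral in \eqref{inv1} equals
\[
C\sqrt{J_\xi}\,e^{-\frac i\theta(p\cdot\xi+\psi)}\,BTf=C^2e^{-\frac i\theta p\cdot\xi}\,\hat f(q;\xi)\,J_\xi .
\]
Its integral over $Y$ is $C^2\int e^{-\frac i\theta p\cdot\xi}\hat f(q;\xi)\dd\xi=f(q,p)$.
\end{proof}

\subsection{Inversion and Plancherel formulae}

\begin{theorem}\label{main}
Let $G$ be a normal $j$-group with $N$ elementary factors. For all $f\in\caS(G)$ and $g\in G$,
\begin{align}
f(g)&=\sum_{\be\in\{\pm1\}^N}\int_{\caO_\be}\overline{\tilde\caE^\be_g(g')}\;\caF_\be f(g')\dd\mu(g'),\label{inv}\\
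\int_G|f(g)|^2\dd g&=\sum_{\be\in\{\pm1\}^N}\int_{\caO_\be}|\caF_\be f(g')|^2\dd\mu(g').\label{planch}
\end{align}
Moreover, $\caF$ extends to a unitary operator from $L^2(G)$ onto $\bigoplus_\be L^2(\caO_\be,\mu)$.

In \eqref{inv}, the integrations and sums are performed in the order $p_1',(\ee_1,q_1'),\dots,p_N',(\ee_N,q_N')$, and each converges absolutely.
\end{theorem}

\begin{proof}
We argue by induction on $N$. For the trivial group, $\caF$ is the identity of $\mathbb C$. Let $G=G_1\ltimes\gS$ and $f\in\caS(G)$. Since $K$ is tempered, $Tf(\,\cdot\,;y,p')$ belongs to $\caS(G_1)$ for every $(y,p')$. Proposition \ref{trace} and Fubini's theorem give
\[
\caF=(\caF^{G_1}\otimes1)\circ T ,
\]
where $\caF^{G_1}$ is the transformation of $G_1$. Both factors are unitary, which proves the unitarity of $\caF$ and \eqref{planch}.

In \eqref{inv}, the factor $\overline K$ does not depend on $(\be_1,g_1')$. By the induction hypothesis, integration over these variables leaves $\overline{K(g;y,p')}\,Tf(g_1;y,p')$. The remaining two integrations give $f(g)$, by \eqref{inv1}.
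\end{proof}

The orthogonality relations of \cite[Section 5.2]{BGGS} are the identities $\caF\caF^*=1$ and $\caF^*\caF=1$, written in terms of kernels.

\begin{remark}
The mode of convergence of \eqref{inv} is left implicit in \cite{BGGS}. Whenever the integrand is absolutely integrable, our iterated integral is the ordinary one. This is always so for $N=1$. In that case the phase is
\[
\ee\big(s^2\ell+sc\,\omega_0(x,x')+2\ell'\sinh a\big),
\]
so $e^{(n+1)a'}\caF_\ee f$ is a Schwartz function of $(e^{-2a'},e^{-a'}x',\ell')$.

For $N\geq2$ absolute integrability can fail, so \eqref{inv} cannot in general be a single Lebesgue integral. Take the group of \cite[Example 2.12]{BGGS}, for which $n_1=0$, $n_2=1$, $\rho_+=e^{a_1}$ and $\rho_-=e^{-a_1}\ell_1$. Let $\theta=\ee_2=1$, and let $0\leq f\in C_c^\infty(G)$ with $f(e)>0$. Put $\lambda=e^{2a_2'}$ and $(v_2',w_2')=\sqrt\lambda\,(\alpha,\beta)$. By \eqref{K},
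\[
\caF_\be f=e^{-a_1'}\lambda^{-1}\,\hat\Phi(\ee_1e^{-2a_1'},\ee_1\ell_1',\ell_2').
\]
Here $\hat\Phi$ is the full Fourier transform of a function $\Phi$ of $(t,r_1,r_2)=(e^{a_1}\ell_1,2\sinh a_1,2\sinh a_2)$ that depends on $(\lambda,\alpha,\beta)$. With $\Phi_0=\Phi|_{r_2=0}$ we have $\|\hat\Phi\|_1\geq2\pi\|\hat\Phi_0\|_1$. So the integral of the modulus in \eqref{inv} is at least a positive multiple of
\[
I=\int\lambda^{-2}\,\|\hat\Phi_0\|_1\dd\lambda\dd\alpha\dd\beta .
\]
Formula \eqref{xieta} gives $\Phi_0=m\,e^{i\lambda\chi}$, where
\[
\chi=2\alpha\beta\tanh\tfrac{a_1}2-2\alpha^2\,t\,e^{-a_1}(1+e^{a_1})^{-2}.
\]
The amplitude $m$ is supported in a fixed compact set, depends smoothly on $(1/\lambda,\alpha,\beta)$, and is not the zero function when these parameters vanish. For $\alpha\neq0$ the Hessian of $\chi$ in $(t,r_1)$ is everywhere nondegenerate. Let $(\alpha,\beta)$ range over a closed disc near the origin that avoids $\alpha=0$. Stationary phase gives $\|\hat\Phi_0\|_\infty=O(1/\lambda)$ uniformly, whence
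\[
\|\hat\Phi_0\|_1\geq\|\hat\Phi_0\|_2^2\,/\,\|\hat\Phi_0\|_\infty\geq\text{const}\cdot\lambda
\]
for large $\lambda$. Thus $I=\infty$.
\end{remark}

\subsection{Application to multipliers and convolution}

Lemma \ref{kernel} also yields \cite[Theorem 4.6 and Proposition 5.4]{BGGS}; see \cite{dG} for a general theory of such multipliers. We fix $\be$ and drop it from the notation.

The star-product on $\caS(G)$ is determined by $\Omega(h\star h')=\Omega(h)\Omega(h')$. For $S\in\caS'(G)$ one sets $\langle S\star h,h'\rangle=\langle S,h\star h'\rangle$ and $\langle h\star S,h'\rangle=\langle S,h'\star h\rangle$. The distribution $S$ is a \textbf{multiplier} if $h\mapsto S\star h$ and $h\mapsto h\star S$ are continuous maps of $\caS(G)$ into itself. Multipliers are composed by $\langle S\star S',h\rangle=\langle S,S'\star h\rangle$.

\begin{proposition}
Each $\caE_g$ is a multiplier, and $\caE_g\star\caE_{g'}=\caE_{gg'}$. For $f_1,f_2\in\caS(G)$, with convolution $f_1*f_2$,
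\[
\caF(f_1*f_2)=\kappa_G^{-1}\Delta^{1/2}\,\big((\Delta^{-1/2}\caF f_1)\star(\Delta^{-1/2}\caF f_2)\big).
\]
\end{proposition}

\begin{proof}
The change of variables in Lemma \ref{kernel} has Jacobian $2\cosh(\tilde b-b)$. So $\|k_h\|_2^2=\kappa\|h\|_2^2$, and the formula for $k_h$ also shows that $\Omega(\bar h)=\Omega(h)^*$. Polarizing and taking tensor products, we get $\Tr(\Omega(h)\Omega(h'))=\kappa_G\int hh'$. Definition \ref{def} then gives
\[
\caE_g\star h=\Omega^{-1}\big(U(g)\Omega(h)\big),\qquad h\star\caE_g=\Omega^{-1}\big(\Omega(h)U(g)\big).
\]
Both maps are continuous on $\caS(G)$, and $U(g)U(g')=U(gg')$ gives the product rule.

By \eqref{U}, \eqref{R} and Lemma \ref{rho}, the seminorm bounds for these two maps grow at most like a power of $W(g)$. Hence $\caE(f)=\int f(g)\caE_g\dd g$ is a multiplier for $f\in\caS(G)$, and $\caE(f_1)\star\caE(f_2)=\caE(f_1*f_2)$. By \eqref{unmod}, $\caF f=\kappa_G\Delta^{1/2}\caE(\Delta^{-1/4}f)$. Since multiplication by the character $\Delta^{-1/4}$ respects convolution, the last formula follows.
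\end{proof}

\end{document}
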